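\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Polynomial Decomposition over Large Fields\\ via Transcendence Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial decomposition problem asks whether an $n$-variate polynomial $f$ of constant degree can be written as $\Gamma(g_1,\dots,g_k)$, for a given $\Gamma$ and with given bounds on the degrees of the $g_i$.
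It includes factoring and the computation of strength.
Polynomial time algorithms were known over a \emph{fixed finite} field, through regularity lemmas with Ackermann-type bounds.
We solve the problem, for fixed parameters, in randomized time polynomial in $n$ and $\log|K|$ over every finite field $K$.
We also solve it over $\mathbb{R}$ and $\mathbb{C}$, where the time is single-exponential in a power of $k$.

The algorithms rest on a structure theorem: if a decomposition exists, then there is one built from a few random directional derivatives of $f$.
Over large fields $k^{O(1)}$ directions are enough.
As a consequence, over an infinite perfect field, the existence of a decomposition is determined exactly by a general restriction of $f$ to $k^{O(1)}$ variables.
\end{abstract}

\section{Introduction}

Factoring a polynomial, writing it as a short sum of products, and writing it as a small determinant of low-degree polynomials are instances of one problem.
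We are given $f_1,\dots,f_m\in K[x_1,\dots,x_n]$ of degree at most $d$, polynomials $\Gamma_1,\dots,\Gamma_m$ over $K$ in $k$ variables, and integers $0\le\Delta_1,\dots,\Delta_k\le d$.
We have to find $g_1,\dots,g_k\in K[x_1,\dots,x_n]$ with
\begin{equation}\label{eq:decomp}
  f_j=\Gamma_j(g_1,\dots,g_k)\quad(1\le j\le m),\qquad \deg g_i\le\Delta_i\quad(1\le i\le k),
\end{equation}
or report that there are none.
Such a tuple is called a \emph{decomposition}.
The regime of interest has $k$, $m$ and the degrees small, and $n$ large.
Comparing coefficients in \eqref{eq:decomp} gives a nonlinear system in up to $k\binom{n+d}{d}$ unknowns, so the direct method takes exponential time.

Bhattacharyya \cite{Bha14} showed that the problem can be solved in time polynomial in $n$ over a fixed prime field of order greater than $d$.
His method and its extensions need a small finite field.
They leave open the case where the field is part of the input, and the case of characteristic zero, although factoring is efficient in both.
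In this work we settle the problem for all finite fields, and for $\mathbb{R}$ and $\mathbb{C}$.

\emph{For fixed $k$, $m$ and degrees, a decomposition can be found in randomized time polynomial in $n$ and $\log|K|$ over any finite field $K$, and in randomized polynomial time over $\mathbb{R}$ and $\mathbb{C}$.}

The reason is that the unknown polynomials can be sought in a small space, which can be computed from the input.

\emph{In characteristic zero, if a decomposition exists, then there is one in which each $g_i$ is a polynomial in the derivatives of the homogeneous components of the $f_j$ along $k^{O(1)}$ random directions.
In characteristic $p$ one also has to take $p$-th roots.}

We also obtain a restriction theorem which loses nothing in $k$.

\emph{Over an infinite perfect field, the $f_j$ have a decomposition if and only if their restrictions to a general subspace of dimension $k^{O(1)}$ have one.}

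\subsection{Previously known results}
The problem has been approached from computer algebra, from additive combinatorics and from algebraic geometry.
We describe the results closest to ours.

{\bf Special shapes.}
Efficient algorithms are classical for factoring \cite{Kal85} and for tame functional decomposition with $k=1$ \cite{KL89,vzG90}.
When all the $g_i$ are linear, one can first reduce to the essential variables of the input \cite{Kay11,BSV21}.
Faug\`ere and Perret \cite{FP09} decompose polynomial maps under genericity assumptions.

{\bf Fixed finite fields.}
The algorithm of \cite{Bha14} allows an arbitrary $\Gamma$.
It uses the algorithmic form, due to Bhattacharyya, Hatami and Tulsiani \cite{BHT15}, of the regularity lemma for polynomials \cite{GT09,KL08}.
It was extended to small characteristic and to fixed non-prime fields in \cite{BHT15,BBG16}.
The regularity lemma gives bounds of Ackermann type.
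Bhowmick and Lovett \cite{BL23} developed the underlying theory over large fields.
However, the biases to be detected there are negative powers of $|K|$, so sampling does not lead to time polynomial in $\log|K|$.
In this line of work \eqref{eq:decomp} is an identity of functions on $K^n$.
For us it is an identity of polynomials.
The two agree once $|K|$ exceeds the degrees of both sides.

{\bf Restriction theorems.}
Over a fixed prime field, decomposability is determined by the restrictions to subspaces of bounded dimension \cite{BFHHL13}.
Over an algebraically closed field the analogous statement follows from Draisma's Noetherianity theorem \cite{Dra19} and the theory of $\mathrm{GL}$-varieties \cite{BDES23,BDS24}.
This yields polynomial time \emph{decision} procedures over $\mathbb{C}$ for each fixed $\Gamma$.
These proofs use Noetherian induction and give no polynomial bound on the dimension.
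The small subalgebras of Ananyan and Hochster \cite{AH20} do not give one either.
Other results show that high rank survives restriction, with some loss in the rank \cite{BDE19,Kar22}.
Lampert and Ziegler \cite{LZ24} obtain a regularity lemma with polynomial bounds, which places the input in a small ideal rather than a small subalgebra.

\subsection{Our results}
Throughout, $K$ is a perfect field of characteristic $p\ge0$.
A \emph{$p$-power} is a number $p^j$ with $j\ge0$ if $p>0$, and is the number $1$ if $p=0$.
By padding we assume that $m\le k$ and $k,d\ge2$.
Let $F$ be the set of homogeneous components of positive degree of $f_1,\dots,f_m$.
For a list $\va=(a_1,\dots,a_B)$ of vectors in $K^n$, let $F_\va$ consist of all coefficients of the polynomials
\[
  h(\vx+s_1a_1+\dots+s_Ba_B),\qquad h\in F,
\]
with respect to $s_1,\dots,s_B$.
These are the iterated (Hasse) derivatives of $F$ along $\va$.

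\begin{theorem}[Derivatives suffice]\label{thm:structure}
  There is a number $c=d^{O(d)}$ with the following property.
  Let $S\subseteq K$ be a finite set with $|S|\ge2^{k^c}$ or $S=K$.
  From $k,d,p,|S|$ one can compute an integer $B$ and a $p$-power $q$ such that the following holds for every instance of \eqref{eq:decomp} that has a decomposition.

  If $a_1,\dots,a_B$ are chosen uniformly and independently from $S^n$, then with probability at least $9/10$ there is a decomposition with $g_1^q,\dots,g_k^q\in K[F_\va]$.

  Both $B$ and $q$ are bounded by a computable function of $k$ and $d$.
  If $|S|\ge2^{k^c}$, then they do not depend on $S$, and $B\le k^c$ and $q\le2^{k^c}$.
\end{theorem}
\noindent\textbf{Remarks:}

\textbf{(1)} The bounds depend neither on $n$ nor on the degrees of the $\Gamma_j$.
The new decomposition is defined over $K$ itself.

\textbf{(2)} The exponent $q$ is needed.
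If $f=x_1^p$ and $\Gamma(y)=y^p$, then $K[F_\va]=K[x_1^p]$ does not contain $x_1$.

\textbf{(3)} Bogdanov and Viola \cite{BV10} showed that a biased polynomial is approximately a function of a few of its derivatives, and \cite{GT09,KL08} turned this into exact computation by lower-degree polynomials.
There the outer function is produced by the proof.
Here it is prescribed.

\begin{theorem}[Decomposition algorithm]\label{thm:algo}
  Suppose that the $\Gamma_j$ have degree at most $D$, where $D\ge2$.
  Let $L\ge\binom{n+d}{d}$ be the bit-size of the input in dense representation.
  A Monte Carlo algorithm finds a decomposition, or reports that none exists,
  \begin{enumerate}
    \item over any finite field $K$, given as part of the input, in time $\Phi(k,d,D)\cdot L^{O(1)}$ for a computable function $\Phi$;
    \item over $K=\mathbb{R}$ or $K=\mathbb{C}$, for inputs with rational coefficients, in time $D^{k^{c'}}\cdot L^{O(1)}$, where $c'=d^{O(d)}$.
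  \end{enumerate}
  The exponent of $L$ is an absolute constant.
\end{theorem}
\noindent\textbf{Remarks:}

\textbf{(1)} In the second case the output has algebraic coefficients, and these are represented exactly.

\textbf{(2)} The algorithm reduces \eqref{eq:decomp} to a polynomial system over $K$ whose number of unknowns does not depend on $n$.
Conversely, the case $n=0$ of \eqref{eq:decomp} is an arbitrary system in $k$ unknowns.
So the problem is NP-hard when $k$ is unbounded.
Over $\mathbb{Q}$ our reduction remains valid, but it ends in an instance of Hilbert's tenth problem over $\mathbb{Q}$.

\smallskip
For an $n\times M$ matrix $\Lambda$, we write $f\circ\Lambda$ for the $M$-variate polynomial $f(\Lambda\mathbf{z})$.

\begin{theorem}[Exact restriction]\label{thm:restrict}
  Let $K$ be infinite.
  There is an $M\le k^{d^{O(d)}}$ such that for all $f_1,\dots,f_m$ of degree at most $d$ there is a nonempty Zariski open set $\Omega$ of $n\times M$ matrices with the following property.

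  For every $\Lambda\in\Omega$ with entries in $K$, and all $\Gamma_j$ and $\Delta_i$, the polynomials $f_j$ have a decomposition over $K$ if and only if the polynomials $f_j\circ\Lambda$ have one.
\end{theorem}

\noindent\textbf{An example} is the \emph{strength} of a form $f$, the least $r$ such that $f=g_1g_2+\dots+g_{2r-1}g_{2r}$ with forms $g_i$ of positive degree.
Once the degrees of the factors are chosen, this is an instance of \eqref{eq:decomp}; taking top components makes a solution homogeneous.
So in fixed degree, we can test for strength at most $r$, and find the factors, in time $2^{r^{O(1)}}L^{O(1)}$ over $\mathbb{R}$ or $\mathbb{C}$.
For fixed $r$ we can do so in polynomial time modulo an arbitrarily large prime.
Moreover, over an infinite perfect field, a form of strength $r$ has a restriction to $r^{O(1)}$ variables of strength exactly $r$.

\subsection{Proof ideas}
\textit{Pf.~idea Theorem \ref{thm:structure}:}
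We start from any decomposition and move it by a degree-preserving ring homomorphism that fixes $F$.
Let $Y$ be the set of unknown forms of highest degree.
Consider the algebra generated by $F$, the other unknown forms, and the proper derivatives of all the forms along the directions chosen so far.
The transcendence degree of $Y$ over this algebra is at most $|Y|$, and a new direction cannot increase it.
If a random new direction does not decrease it, then in characteristic zero the members of $Y$ generate a polynomial ring over the enlarged algebra (Lemma \ref{lem:shift}).
We set the variables of this ring to zero.
This leaves polynomially many unknown forms, all of lower degree, and we repeat.
In characteristic $p$ an inseparable relation can block this step.
We show that it then produces a new form of lower degree, whose addition decreases the transcendence degree (Lemma \ref{lem:frob}).

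Eliminating the top degree by a shift is the mechanism of \cite{Dra19,BDE19}.
Setting surplus generators to zero is used in \cite{BFHHL13,Bha14}.
The polynomial bound comes from measuring progress by transcendence degree, and from discarding the free forms at once, so that no degree has to be visited twice.

\smallskip
\textit{Pf.~idea Theorem \ref{thm:algo}:}
The algebra $K[F_\va]$ has small transcendence degree.
Hence the candidates in Theorem \ref{thm:structure} form a space whose dimension is bounded independently of $n$ (Lemma \ref{lem:section}).
We compute a basis, write each $g_i$ with unknown coordinates, and impose \eqref{eq:decomp} at a few random points.

\smallskip
\textit{Pf.~idea Theorem \ref{thm:restrict}:}
We apply Theorem \ref{thm:structure} to the restricted polynomials.
It expresses a decomposition through derivatives.
A general restriction preserves all algebraic relations among these derivatives, so the same expressions work in $n$ variables.

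\section{Notation and preliminaries}

\subsection{Notation}
Let $R=K[\vx]=K[x_1,\dots,x_n]$, and let $\Kb$ be the algebraic closure of $K$.
A \emph{form} is a homogeneous polynomial, possibly constant or zero.
For a subalgebra $A\subseteq R$ put
\[
  \rt A=\{h\in R:\ h^q\in A\text{ for some $p$-power }q\}.
\]
This is a subalgebra, it is algebraic over $A$, and it is graded if $A$ is graded.
If $p=0$, then $\rt A=A$.
If $p>0$, then since $K$ is perfect, $h\in R$ is a $p$-th power if and only if $h\in K[x_1^p,\dots,x_n^p]$, if and only if its gradient is zero.

For any set $H$ of forms of degree at most $d$, we define $H_\va$ as we defined $F_\va$.
We write $H_\va^-$ for the coefficients of the nonconstant monomials in $s_1,\dots,s_B$.
These are forms of lower degree than the form they come from.
We have $H\subseteq H_\va$, $(H_\va)_\vb=H_{(\va,\vb)}$ and $|H_\va|\le|H|(B+1)^d$.
The operator $\partial_b$ is the first derivative along the vector $b$.
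We use two simple facts.
\begin{itemize}
  \item[(D1)] All derivatives along $\vb$ of an element of $\rt K[H]$ lie in $\rt K[H_\vb]$.
  Indeed, substitution is a ring homomorphism, and raising to a $p$-power acts termwise.
  \item[(D2)] If $h$ is a form and $b$ lies in the $\Kb$-span of $\vb$, then the top homogeneous component of $h(b+\vx)$ is $h$.
  The other components are $\Kb$-linear combinations of $\{h\}_\vb^-$.
\end{itemize}

A \emph{block} is a list $\vb=(b_1,\dots,b_e)$ of vectors in $K^n$.
It \emph{hits} $\Theta\in R$ if $\Theta(b)\ne0$ for some $b$ in the $\Kb$-span of $\vb$.
Blocks of length $e>1$ are needed only over small finite fields.

\subsection{Algebraic facts}
We use the fibre dimension theorem \cite{Sha13}, and the following form of B\'ezout's inequality \cite{Hei83,HS80}: the zeroset of any polynomials of degree at most $D$ in $\nu$ variables has at most $D^\nu$ irreducible components.

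\begin{theorem}[Perron bound {\cite[Cor.~5]{BMS13}}]\label{thm:perron}
  Any $N$ algebraically dependent polynomials of degree at most $d$ satisfy a nonzero polynomial relation of degree at most $d^N$.
\end{theorem}

\begin{lemma}[Random blocks]\label{lem:hit}
  Let $\Theta\in R$ be nonzero, and let $\vb$ consist of $e$ independent uniform vectors of $S^n$.
  If $e=1$ or $S=K$, then $\vb$ fails to hit $\Theta$ with probability at most $\deg\Theta/|S|^e$.
\end{lemma}
\begin{proof}
  For $e=1$ this is the Schwartz--Zippel lemma.
  For $S=K$, let $\omega_1,\dots,\omega_e$ be a basis of the extension $K'/K$ of degree $e$.
  The point $\sum\omega_ib_i$ is uniform in $(K')^n$, and the same lemma applies.
\end{proof}

Linear substitutions that preserve transcendence degree are studied in \cite{BMS13}.
The proof below, which cuts a general fibre by hyperplanes, follows Garg and Saxena \cite{GS20}.

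\begin{lemma}[Linear sections]\label{lem:section}
  Let $H\subseteq R$ be a finite set of transcendence degree $r$.
  There is an affine subspace of $\Kb^n$ of dimension $r$ on which no nonzero element of $\rt\Kb[H]$ vanishes identically.
  Consequently, the polynomials of degree at most $d$ in $\rt K[H]$ form a space of dimension at most $\binom{r+d}{d}$.
\end{lemma}
\begin{proof}
  Let $X$ be the closure of the image of the map with coordinates $H$.
  It is irreducible of dimension $r$, so some nonempty fibre has dimension $n-r$.
  Cut this fibre by $n-r$ general hyperplanes through one of its points.
  We get an affine subspace of dimension $r$ that meets the fibre in a finite nonempty set.
  By the fibre dimension theorem the image of this subspace has dimension $r$, and hence is dense in $X$.
  So no nonzero element of $\Kb[H]$ vanishes on the subspace.
  Taking powers extends this to $\rt\Kb[H]$.
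  Finally, restriction to the subspace does not increase degrees, which gives the dimension bound.
\end{proof}

\begin{theorem}[Systems in few variables]\label{thm:solve}
  Consider a system of equations of degree at most $D$ in $\nu$ variables, of total bit-size $L$.
  \begin{enumerate}
    \item {\em\cite{HW99}} Over a finite field, a randomized algorithm finds a rational solution, or reports that there is none, in time $\Phi_0(\nu,D)L^{O(1)}$, with $\Phi_0$ computable.
    \item {\em\cite{BPR06}} For rational coefficients, one can find a real algebraic solution, or report that there is no real solution, in time $D^{O(\nu)}L^{O(1)}$.
  \end{enumerate}
\end{theorem}
Separating real and imaginary parts gives the second statement over $\mathbb{C}$.
Huang and Wong state the first for prime fields; it is used for all finite fields in, for example, \cite{BSV21}.
The method is the same.
Small fields are searched exhaustively, and otherwise one decomposes the zeroset over the field.
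On an absolutely irreducible component, the Lang--Weil estimate allows one to find a point by random linear sections.
On any other component all rational points are singular, and one recurses on the singular locus.

\section{Main Results}

The first subsection proves two lemmas on the effect of one new block of directions.
The three subsections after it prove Theorems \ref{thm:structure}, \ref{thm:algo} and \ref{thm:restrict}.

\subsection{Shifting by a block}

The first lemma turns algebraic dependence into membership in an algebra.
It is a variant of the functional dependence lemmas of Kumar and Saraf \cite{KS17} and of Pandey, Saxena and Sinhababu \cite{PSS18}.

\begin{lemma}\label{lem:shift}
  Let $H$ be a set of at most $N$ forms of degree at most $d$.
  Let $\tau$ be a form of degree at most $d$ that is algebraic over $K[H]$.
  There are a $p$-power $q\le d^{N+1}$ and a nonzero $\Theta\in R$ of degree at most $d^{N+2}$ such that $\tau^q\in K[H_\vb]$ for every block $\vb$ that hits $\Theta$.
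\end{lemma}
\begin{proof}
  Let $\vh=(h_1,\dots,h_r)$ be a maximal algebraically independent subset of $H$.
  The relations among $\vh,\tau$ form a prime ideal of height one, generated by an irreducible polynomial $Q(\vu,v)$ that involves $v$.
  By Theorem \ref{thm:perron}, $\deg Q\le d^{N+1}$.
  Write $Q(\vu,v)=Q_1(\vu,v^q)$ with the $p$-power $q$ as large as possible.
  Then $Q_2:=\partial Q_1/\partial v$ is nonzero.
  The polynomial $Q_2(\vu,v^q)$ has smaller degree in $v$ than $Q$, so it is not a relation.
  Thus $\Theta:=Q_2(\vh,\tau^q)$ is nonzero, and it has degree at most $d^{N+2}$.

  Let $b$ be a point of the $\Kb$-span of $\vb$ with $\Theta(b)\neq0$.
  Then $\tau(b)^q$ is a simple root of $Q_1(\vh(b),v)$.
  By Hensel's lemma there is a $\Psi\in\Kb[[\vu]]$ with $\Psi(0)=\tau(b)^q$ and $Q_1(\vh(b)+\vu,\Psi(\vu))=0$.
  The polynomial $Q_1(\vh(b+\vx),v)$ has only one root in $\Kb[[\vx]]$ with constant term $\tau(b)^q$.
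  Therefore
  \[
    \tau(b+\vx)^q=\Psi\bigl(\vh(b+\vx)-\vh(b)\bigr).
  \]
  Compare the components of degree $q\deg\tau$.
  On the left we get $\tau^q$.
  On the right we get a polynomial in the homogeneous components of the $h_i(b+\vx)$, which lies in $\Kb\otimes K[H_\vb]$ by (D2).
  Since $\tau^q$ has coefficients in $K$, it lies in $K[H_\vb]$.
\end{proof}

The second lemma deals with the exponent $q$.
It is not needed in characteristic zero.

\begin{lemma}\label{lem:frob}
  Let $p>0$, let $H$ be a set of forms, and put $A=\rt K[H]$.
  Let $\vy=(y_1,\dots,y_t)$ be forms of degree $\Delta\ge1$.
  Suppose that $g$ is a form with $g^p\in A[\vy]$ and $g\notin A[\vy]$.

  Then there is a nonzero $\Theta\in R$ of degree at most $p\deg g$ with the following property.
  For every block $\vb$ that hits $\Theta$ there is a form $w$, zero or of degree less than $\Delta$, such that $\vy$ is algebraically dependent over $K[H_\vb,\vy_\vb^-,w]$.
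\end{lemma}
\begin{proof}
  Write $g^p=P(\vy)$ with $P=\sum_\alpha c_\alpha\vu^\alpha\in A[\vu]$.
  As $A$ is graded, we can take each $c_\alpha$ to be a form of degree $p\deg g-\Delta|\alpha|$.
  Put $A'=\rt K[H_\vb,\vy_\vb^-]$.
  It is enough to find a relation among $\vy$ with coefficients in $A'[w]$, because a suitable $p$-power of it has coefficients in the required algebra.
  Let $\vv=(v_1,\dots,v_t)$ be new variables, and consider the coefficients of $P(\vy+\vv)\in R[\vv]$.

  \emph{Case 1: some coefficient $h$ is not a $p$-th power.}
  Then $h$ has nonzero gradient.
  Pick a monomial that occurs in some partial derivative of $h$.
  Its coefficient in $\partial_bh$ is a nonzero linear form $\Theta(b)$.
  A block that hits $\Theta$ contains a vector $b$ with $\partial_bh\ne0$.
  Define
  \[
    P^*(\vu)=\sum_\alpha(\partial_bc_\alpha)\,\vu^\alpha+\sum_{i=1}^t(\partial_by_i)\,\frac{\partial P}{\partial u_i}(\vu).
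  \]
  Its coefficients lie in $A'$ by (D1).
  The chain rule gives $P^*(\vy+\vv)=\partial_b\bigl(P(\vy+\vv)\bigr)$.
  The right side is nonzero, so $P^*\neq0$.
  On the other hand, $P^*(\vy)=\partial_b(g^p)=0$.
  This is the required relation, with $w=0$.

  \emph{Case 2: every coefficient is a $p$-th power.}
  Delete from $P$ each term $c_\alpha\vu^\alpha$ such that $c_\alpha$ is a $p$-th power in $R$ and $p$ divides all entries of $\alpha$.
  The algebra $A$ contains every $p$-th root in $R$ of its elements.
  So the deleted terms add up to $P_1^p$ for some $P_1\in A[\vu]$.
  The remainder $P_0=P-P_1^p$ is nonzero, since otherwise $g=P_1(\vy)\in A[\vy]$.
  All coefficients of $P_0(\vy+\vv)$ are still $p$-th powers.

  Let $c_\alpha\vu^\alpha$ be a nonzero term of $P_0$ with $|\alpha|$ maximal.
  The coefficient of $\vv^\alpha$ in $P_0(\vy+\vv)$ is $c_\alpha$, so $c_\alpha$ is a $p$-th power.
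  As this term was not deleted, $p\nmid\alpha_i$ for some $i$.
  By the maximality of $|\alpha|$, the coefficient of $\vv^\alpha/v_i$ in $P_0(\vy+\vv)$ has the shape
  \[
    E=\gamma_0+\gamma_1y_1+\dots+\gamma_ty_t,
  \]
  where the $\gamma_j$ are forms in $A$ and $\gamma_i=\alpha_ic_\alpha\ne0$.
  We take $\Theta=\gamma_i$.

  Let $b$ be a point of the $\Kb$-span of $\vb$ with $\gamma_i(b)\ne0$.
  By (D1) and (D2), the component of degree $\Delta$ of $E(b+\vx)$ is
  \[
    \gamma_1(b)y_1+\dots+\gamma_t(b)y_t+\delta,\qquad\delta\in\Kb\otimes A'.
  \]
  Since $E$ is a $p$-th power, this component lies in $\Kb[x_1^p,\dots,x_n^p]$.
  Apply to its coefficients a $K$-linear map $\Kb\to K$ that sends $\gamma_i(b)$ to $1$.
  We obtain a form $\sum_j\lambda_jy_j+\delta'$ of degree $\Delta$ in $K[x_1^p,\dots,x_n^p]$, with $\lambda_j\in K$, $\lambda_i=1$ and $\delta'\in A'$.
  It equals $w^p$, where $w$ is zero or a form of degree $\Delta/p$.
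  The equation $\sum_j\lambda_jy_j+\delta'-w^p=0$ is the required relation.
\end{proof}

\subsection{Derivatives suffice: Proof of Theorem \ref{thm:structure}}

The next proposition lowers the degree of the unknown forms by one.
In it, $F$ stands for any set of forms that must be kept fixed, $G$ for the unknown forms, and $T$ for the forms whose images we follow.

\begin{proposition}[Degree reduction]\label{prop:step}
  Let $F,G,T$ be sets of forms of degree at most $d$, with $|F|+|G|\le\kappa$, $|T|\le\kappa$ and $T\subseteq\rt K[F,G]$.
  Suppose that the forms in $G$ have degree at most $\Delta$, where $\Delta\ge1$.

  There is a procedure that receives $2\kappa+1$ blocks in turn, and before each block names a nonzero polynomial.
  This polynomial has degree at most $\kappa d^{N+2}$, where $N=2\kappa(\beta+1)^d$ and $\beta$ is the number of vectors received so far.
  Suppose that every block hits the polynomial named for it, and let $\va$ be the list of all $B$ vectors received.
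  Then there are a set $G'$ of forms of degree less than $\Delta$, with $|F_\va|+|G'|\le2\kappa(B+1)^d$, and a graded $K$-algebra homomorphism
  \[
    K[F,T]\longrightarrow\rt K[F_\va,G']
  \]
  that fixes $F$.
\end{proposition}
\begin{proof}
  Let $Y$ be the set of forms of degree $\Delta$ in $G$.
  The procedure maintains the list $\va$ of vectors received so far and a set $Z$ of forms of degree less than $\Delta$.
  At the start $Z=G\setminus Y$.
  Put
  \[
    H=F_\va\cup Z_\va\cup Y_\va^-,\qquad t=\trdeg\bigl(K(H,Y)/K(H)\bigr).
  \]
  We have $0\le t\le\kappa$ and $F\cup G\subseteq H\cup Y$.
  When a block $\vb$ is appended to $\va$, the new set $H$ contains $H_\vb$ and $Y_\vb^-$.

  We work in rounds.
  Each round but the last will decrease $t$, use at most two blocks, and add at most one form to $Z$.
  The last round will use one block.
  Hence $2\kappa+1$ blocks are enough.
  Also $|F|+|Y|+|Z|\le2\kappa$ throughout, so that $|H\cup Y|\le N$.

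  At the start of a round, choose a transcendence basis $\vy=(y_1,\dots,y_t)$ of $K(H,Y)/K(H)$ inside $Y$.
  Every $\tau\in T$ is algebraic over $K[H,\vy]$.
  Apply Lemma \ref{lem:shift} to each $\tau$ and the set $H\cup\vy$, and name the product of the resulting polynomials.
  Receive a block, and let $H'$ be the updated set $H$.
  Then for each $\tau\in T$,
  \begin{equation}\label{eq:power}
    \tau^{q_\tau}\in K[H',\vy]\qquad\text{for a $p$-power }q_\tau\le d^{N+1}.
  \end{equation}
  Put $A=\rt K[H']$.
  There are three cases.

  \emph{(i) The tuple $\vy$ is algebraically dependent over $K[H']$.}
  All of $Y$ is algebraic over $K[H',\vy]$, so $t$ has decreased.
  The round ends.

  \emph{(ii) The tuple $\vy$ is independent over $K[H']$, and $T\not\subseteq A[\vy]$.}
  By \eqref{eq:power} we have $p>0$.
  Take $\tau\in T\setminus A[\vy]$, and let $g$ be the last term of the sequence $\tau,\tau^p,\tau^{p^2},\dots$ that is not in $A[\vy]$.
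  Then $g^p\in A[\vy]$ and $p\deg g\le q_\tau d\le d^{N+2}$.
  Name the polynomial given by Lemma \ref{lem:frob} for $H'$, $\vy$ and $g$.
  Receive a second block, and add the resulting form $w$ to $Z$.
  Now $\vy$ is dependent over the updated algebra $K[H]$, so $t$ has decreased as in (i).
  The round ends.

  \emph{(iii) The tuple $\vy$ is independent over $K[H']$, and $T\subseteq A[\vy]$.}
  This is the last round.
  Since $A$ is algebraic over $K[H']$, the ring $A[\vy]$ is a polynomial ring over $A$ in the variables $\vy$.
  The homomorphism $A[\vy]\to A$ that fixes $A$ and sends each $y_i$ to $0$ is graded.
  Its domain contains $K[F,T]$, and it fixes $F$.
  We take $G'=Z_\va\cup Y_\va^-$, so that $A=\rt K[F_\va,G']$.

  For any unused blocks we name the polynomial $1$ and keep $G'$ unchanged.
  These blocks only enlarge $F_\va$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
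  Fix a decomposition $\vg$, and let $G_0$ be the set of its homogeneous components of positive degree.
  We run $d$ phases.
  After $i$ phases we will have a list $\va$, a set $G_i$ of forms of degree at most $d-i$ with $|F_\va|+|G_i|\le\kappa_i$, and a graded $K$-algebra homomorphism
  \[
    \rho_i:K[F,G_0]\longrightarrow\rt K[F_\va,G_i]
  \]
  that fixes $F$.
  Initially $\va$ is empty, $\kappa_0=2dk$, and $\rho_0$ is the inclusion.

  For the next phase, apply Proposition \ref{prop:step} to the sets $F_\va$, $G_i$ and $T=\rho_i(G_0)$, with $\Delta=d-i$.
  Append the $B_i$ new vectors to $\va$, and compose $\rho_i$ with the new homomorphism.
  The invariant then holds with $\kappa_{i+1}=2\kappa_i(B_i+1)^d$.

  The set $G_d$ consists of constants, so $\rho_d$ takes values in $\rt K[F_\va]$.
  Apply Lemma \ref{lem:shift} to $F_\va$ and each form in $\rho_d(G_0)$, and append one more block, which has to hit the product of the resulting polynomials.
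  Let $q$ be the largest $p$-power not exceeding $d^{\kappa_d+1}$.
  Then $\rho_d(g_i)^q\in K[F_\va]$ for all $i$.
  As $\rho_d$ is graded, $\deg\rho_d(g_i)\le\Delta_i$.
  As it fixes $F$,
  \[
    f_j=\rho_d(f_j)=\Gamma_j\bigl(\rho_d(g_1),\dots,\rho_d(g_k)\bigr).
  \]
  So $\rho_d(\vg)$ is the required decomposition, provided that every block hits its polynomial.

  It remains to choose the lengths of the blocks.
  Number the blocks $\ell=1,2,\dots$ across all phases.
  The polynomial named for block $\ell$ depends only on the earlier blocks.
  Our bound $E_\ell$ on its degree depends only on $k$, $d$ and the \emph{lengths} of the earlier blocks.
  Give block $\ell$ the least length $e_\ell$ with $|S|^{e_\ell}\ge10\cdot2^\ell E_\ell$.
  This recursion determines all the lengths, and hence $B$ and $q$, before any vector is drawn.
  The values of the lengths and of $\kappa_d$ for $|S|=2$ are upper bounds for all $S$.
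  This gives the computable bound on $B$ and $q$.

  If all the lengths are $1$, then $B_i=2\kappa_i+1$ and $\kappa_{i+1}\le\kappa_i^{3d+2}$.
  So $\kappa_d\le(2dk)^{(3d+2)^d}$.
  There are then $O(d\kappa_d)$ blocks, and $E_\ell\le\kappa_dd^{\kappa_d+2}$.
  Hence for a suitable $c=d^{O(d)}$, the condition $|S|\ge2^{k^c}$ does make all the lengths equal to $1$, and gives $B\le k^c$ and $q\le2^{k^c}$.

  Thus Lemma \ref{lem:hit} applies under either hypothesis on $S$.
  The probability that some block fails is at most $\sum_\ell2^{-\ell}/10\le1/10$.
\end{proof}

\subsection{Decomposition algorithm: Proof of Theorem \ref{thm:algo}}

We use a standard way to compute kernels.
Let $\varphi$ be a linear map from a space $V$ to polynomials of degree at most $E$.
Pick $\dim V$ random points with coordinates in a finite set $S'\subseteq\Kb$.
Except with probability $E\dim V/|S'|$, the kernel of $\varphi$ consists exactly of the elements whose images vanish at these points.
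Indeed, as long as the space cut out by the earlier points is larger than the kernel, the next point makes it smaller, except with probability $E/|S'|$.

\begin{proof}[Proof of Theorem \ref{thm:algo}]
  In characteristic zero, let $S=\{1,\dots,2^{\lceil k^c\rceil}\}$ and let $S'$ be an interval of integers.
  For finite $K$, let $S=K$ and let $S'$ be a finite extension of $K$.
  We take $|S'|>d$, and large enough that Steps 2 and 3 each fail with probability at most $1/10$.

  \emph{Step 1: derivatives.}
  Draw $\va$ as in Theorem \ref{thm:structure}, and compute the nonconstant forms $\vh=(h_1,\dots,h_N)$ of $F_\va$.
  Here $N\le dk(B+1)^d$.

  \emph{Step 2: the candidates.}
  Let $W$ be the space of all $w\in R$ of degree at most $d$ with $w^q\in K[\vh]$.
  It is graded, and $\dim W\le\binom{N+d}{d}$ by Lemma \ref{lem:section}.
  We compute forms $w_1,\dots,w_r$ that span $W$, with $r\le\binom{N+d}{d}$.
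  If $q=1$, we take the monomials in $\vh$ that have degree at most $d$ in $\vx$.

  Suppose that $q>1$, so that $K$ is finite.
  For $0\le\delta\le d$, let $V_\delta$ be the space of weighted homogeneous polynomials of degree $q\delta$ in $N$ variables, the $i$-th variable having weight $\deg h_i$.
  Its dimension is at most $(qd+1)^N$.
  With new variables $\vx'$ and $s$, consider the linear maps on $V_\delta$ given by
  \[
    \varphi_0(P)=P(\vh(\vx)),\qquad
    \varphi_1(P)=\bigl(P(\vh(\vx+s\vx'))-P(\vh(\vx))\bigr)\bmod s^q.
  \]
  We claim that $\varphi_1(P)=0$ if and only if $P(\vh)$ is a $q$-th power.
  The `if' part is clear.
  If $P(\vh)$ is not a $q$-th power, then it equals $g^{q'}$ for a $p$-power $q'<q$ and a polynomial $g$ with nonzero gradient.
  The coefficient of $s^{q'}$ in $\varphi_1(P)$ is then $(\sum_ix_i'\,\partial g/\partial x_i)^{q'}\ne0$.
  This proves the claim.

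  Both maps produce polynomials of degree at most $2qd$, and these can be evaluated at a point without being expanded.
  So we can compute both kernels by sampling.
  As $P$ runs over a basis of $\ker\varphi_1$ modulo $\ker\varphi_0$, the forms $P(\vh)^{1/q}$ run over a basis of the part of $W$ of degree $\delta$.
  We evaluate these forms by taking $q$-th roots in the field $S'$, and we recover their coefficients by interpolation.

  \emph{Step 3: a small system.}
  Write
  \[
    g_i=\sum_{l:\ \deg w_l\le\Delta_i}z_{il}\,w_l\qquad(1\le i\le k),
  \]
  with $\nu\le kr$ unknowns $z_{il}$.
  Let $X\subseteq\Kb^\nu$ be the closed set of values for which \eqref{eq:decomp} holds.
  Every $K$-point of $X$ gives a decomposition.
  If a decomposition exists, then $X$ has a $K$-point with probability at least $9/10$, by Theorem \ref{thm:structure}.

  Pick random points $\xi_0,\dots,\xi_\nu\in(S')^n$, and form the system
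  \begin{equation}\label{eq:small}
    \Gamma_j\bigl(g_1(\xi_l),\dots,g_k(\xi_l)\bigr)=f_j(\xi_l)\qquad(1\le j\le m,\ 0\le l\le\nu).
  \end{equation}
  It has degree at most $D$ in the unknowns.
  We show, by the argument of Heintz and Schnorr \cite{HS80}, that its zeroset is $X$ with high probability.

  Add the points one at a time.
  The current zeroset contains $X$ and has at most $D^\nu$ components.
  In each component not contained in $X$, fix a point outside $X$.
  At that point some $f_j-\Gamma_j(\vg)$ is a nonzero polynomial in $\vx$ of degree at most $dD$.
  Except with probability $dD^{\nu+1}/|S'|$, none of these polynomials vanishes at the next $\xi_l$.
  In that event the largest dimension of a component not contained in $X$ drops.
  After $\nu+1$ points no such component is left.

  \emph{Step 4: solving.}
  For finite $K$, expand \eqref{eq:small} in a basis of $S'$ over $K$ to get equations over $K$.
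  Find a solution in $K^\nu$ by Theorem \ref{thm:solve}, with error probability at most $1/30$, and output the corresponding $\vg$.
  If there is no solution, report that there is no decomposition.

  The total error probability is at most $1/3$.
  For finite $K$, the numbers $B,N,q,\nu$ and the degree of $S'$ over $K$ are bounded by a computable function of $k,d,D$.
  Each step takes time polynomial in $L$, multiplied by such a function.
  In characteristic zero, $q=1$ and $B,N,\nu\le k^{d^{O(d)}}$.
  The sampled integers have at most $k^{d^{O(d)}}\log D$ bits.
  So the system \eqref{eq:small} can be written down and solved within the stated time.
\end{proof}

\subsection{Exact restriction: Proof of Theorem \ref{thm:restrict}}

Let $B$ and $q$ be the values given by Theorem \ref{thm:structure} for large $S$.
Put
\[
  N=dk(B+1)^d,\qquad M=B+N+N(N+1)^d+1.
\]
We regard $F_\va$ as a tuple of at most $N$ forms of prescribed degrees, whose coefficients are polynomials in $\va$.
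We omit the entries of degree zero.
Let $V$ be the space of polynomials, in one variable for each entry, of weighted degree at most $qd$.

Let $\Lambda$ be an $n\times M$ matrix, and let $\va$ be its first $B$ columns.
We call $\Lambda$ \emph{good} if
\begin{enumerate}
  \item[(a)] $F_\va\circ\Lambda$ and $F_\va$ have the same transcendence degree, and
  \item[(b)] for every $P\in V$, if $P(F_\va)\circ\Lambda$ is a $q$-th power, then so is $P(F_\va)$.
\end{enumerate}
A proper quotient of a finitely generated domain has smaller dimension.
So (a) implies that $h\mapsto h\circ\Lambda$ is injective on $K[F_\va]$, and hence on $\rt K[F_\va]$.

\begin{lemma}\label{lem:good}
  The good matrices contain a nonempty Zariski open set.
\end{lemma}
\begin{proof}
  The $q$-th powers are the span of the monomials whose exponents are all divisible by $q$.
  So (b) says that two linear maps on $V$ have the same rank, namely $P\mapsto P(F_\va)$ and $P\mapsto P(F_\va)\circ\Lambda$, both taken modulo $q$-th powers.
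  Neither condition is affected by extending the field, so we assume $K=\Kb$.

  Ranks are lower semicontinuous in $\Lambda$.
  So are transcendence degrees, because by Theorem \ref{thm:perron} algebraic independence is the linear independence of a fixed finite set of monomials in the polynomials.
  Restriction can increase neither quantity.
  Choose $\va$ so that the unrestricted rank and the unrestricted transcendence degree are both maximal.
  It suffices to complete this $\va$ to one good matrix.
  Indeed, the set on which the two restricted quantities attain these maxima is then open and nonempty, and all its members are good.

  Put $A=\rt K[F_\va]$.
  Any $N+1$ elements of $A$ are algebraically dependent.
  A relation of least degree among them is not a $p$-th power, so it has a nonzero partial derivative, and that derivative is not a relation.
  Thus their gradients are linearly dependent over $K(\vx)$.
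  So the gradients of the elements of $A$ span a space of dimension at most $N$ over $K(\vx)$.
  This space projects injectively to some set of at most $N$ coordinates.
  Let $\vb$ be the corresponding unit vectors.
  An element of $A$ that is killed by $\partial_b$ for all $b$ in $\vb$ then has zero gradient.

  Apply Lemma \ref{lem:section} to $F_{(\va,\vb)}$, which has at most $N(N+1)^d$ nonconstant elements.
  The resulting affine subspace lies in the span of $N(N+1)^d+1$ vectors.
  Let the columns of $\Lambda$ be $\va$, $\vb$ and these vectors, padded with zeros.
  Then $h\mapsto h\circ\Lambda$ is injective on $\rt K[F_{(\va,\vb)}]$, which gives (a).

  For (b) we may assume $p>0$.
  Suppose that $h\in A$ and that $h\circ\Lambda$ is a $p$-th power.
  Each $b$ in $\vb$ is a column of $\Lambda$, so $(\partial_bh)\circ\Lambda$ is a partial derivative of $h\circ\Lambda$, and is zero.
  By (D1) and injectivity, $\partial_bh=0$.
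  Thus $h$ has zero gradient and is a $p$-th power.
  Its $p$-th root lies in $A$, so we can repeat the argument.
  This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restrict}]
  Let $\Omega$ be the open set of Lemma \ref{lem:good}, and let $\Lambda\in\Omega$ have entries in $K$.
  A decomposition of $\vf$ clearly restricts to one of $\vf\circ\Lambda$.

  Conversely, suppose that $\vf\circ\Lambda$ has a decomposition.
  The invertible $M\times M$ matrices $U$ with $\Lambda U\in\Omega$ form an open set, and it contains the identity.
  Draw the entries of $U$ from a sufficiently large finite subset of $K$.
  With positive probability $U$ lies in this open set, and its first $B$ columns satisfy the conclusion of Theorem \ref{thm:structure} for $\vf\circ\Lambda$.
  Fix such a $U$.
  Put $\Lambda'=\Lambda U$, and let $\va$ be the first $B$ columns of $\Lambda'$.

  After the change of variables $U$, the derivatives of $F\circ\Lambda$ along the first $B$ columns of $U$ become $F_\va\circ\Lambda'$.
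  So $\vf\circ\Lambda'$ has a decomposition $\vg'$ with $(g_i')^q\in K[F_\va\circ\Lambda']$.
  Since the generators are forms, we can write $(g_i')^q=P_i(F_\va)\circ\Lambda'$ with $P_i$ of weighted degree at most $q\Delta_i$.

  The matrix $\Lambda'$ is good, so (b) gives $P_i(F_\va)=g_i^q$ for some $g_i\in\rt K[F_\va]$.
  We have $\deg g_i\le\Delta_i$ and $g_i\circ\Lambda'=g_i'$.
  Each $f_j-\Gamma_j(\vg)$ lies in $\rt K[F_\va]$ and becomes zero on composing with $\Lambda'$.
  By (a) it is zero.
  Hence $\vg$ is a decomposition of $\vf$.
\end{proof}

\section{Conclusion}
We have shown that a decomposition of low-degree polynomials, if there is one, can be built from a few of their directional derivatives.
For fixed parameters this gives polynomial time algorithms over all finite fields and over $\mathbb{R}$ and $\mathbb{C}$.
Over large fields the number of directions, the size of the resulting system and the dimension in the restriction theorem are all polynomial in $k$.

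Several questions remain.
\begin{itemize}
  \item Our exponent of $k$ is $d^{O(d)}$.
  Can it be made polynomial in $d$?
  For factoring the running time is polynomial in $d$ itself, and it would be interesting to know for which other $\Gamma$ this is possible.
  \item Can the directions be chosen deterministically?
  The polynomials that they must hit depend on the unknown decomposition.
  \item Theorem \ref{thm:restrict} concerns exact decompositions.
  Does it also hold, with a polynomial bound, for limits of decompositions, and in particular for border strength?
\end{itemize}

\end{document}
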